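\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hypers}{\mathcal{H}}
\newcommand{\EndsInf}[1]{\mathcal{E}_{\infty}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Ends and dynamics via mass transport]{Ends and dynamics of unimodular random hyperbolic manifolds via mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

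\begin{document}

\begin{abstract}
Gekhtman, Lazarovich, Levit and Nachmias proved that a unimodular random hyperbolic manifold is recurrent if it has two infinite-volume ends, and is non-Liouville, with positive drift and volume growth, if it has infinitely many. We give short proofs of both statements. The main step is one mass transport between the centers of balls that cut the manifold into three large pieces. No discretization and no analysis of the thin part are needed.
\end{abstract}

\maketitle

\section{Introduction}

The number of ends of a finitely generated group can decide the behavior of its simple random walk. A group with two ends is virtually cyclic, and the walk is recurrent. A group with infinitely many ends is non-amenable, so the walk has positive speed and admits non-constant bounded harmonic functions. Both facts pass to Brownian motion on regular covers of compact manifolds. Both fail for general hyperbolic manifolds, whose ends may flare out or pinch off.

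\subsection{Unimodular random hyperbolic manifolds}
Unimodularity is a statistical substitute for the symmetry of a regular cover (see \S\ref{sec:unimodular}). Biringer and Raimbault \cite{BR17} showed that the space $\EndsInf{M}$ of infinite-volume ends of a unimodular random manifold almost surely has at most two points or is a Cantor set. The purpose of this paper is to give simple proofs of the following two results of Gekhtman, Lazarovich, Levit and Nachmias.

\begin{theorem}[{\cite[Theorem 1.1]{GLLN26}}]
\label{thm:two}
A unimodular random hyperbolic manifold with $|\EndsInf{M}|=2$ almost surely is almost surely recurrent.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{GLLN26}}]
\label{thm:many}
A unimodular random hyperbolic manifold with $|\EndsInf{M}|=\infty$ almost surely is almost surely non-Liouville, and has positive drift, positive entropy and positive volume growth.
\end{theorem}

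Recurrence and drift may be understood with respect to either Brownian motion or the geodesic flow. The precise meaning of the last three conclusions is given in Propositions \ref{prop:drift} and \ref{prop:growth}.

The proofs in \cite{GLLN26} have several stages. The authors construct a point process adapted to the injectivity radius and compare the capacities of the manifold and of its Delaunay graph. They modify this graph along the thin part to make it unimodular, and find a transient tree inside it. They then study the end to which a typical geodesic exits, and conclude with Lessa's entropy theory \cite{Les16}. The two-ended case is a proof by contradiction based on a further study of exiting geodesics. We use none of these steps. In particular, their deterministic criterion in terms of Delaunay graphs \cite[Theorem 1.4]{GLLN26} is neither needed nor reproved here.

\subsection{Counting separating balls}
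Unimodularity forces separating balls to occur in every infinite-volume end (Lemma \ref{lem:no core}). If there are two such ends, averaging cutoff functions across many of these balls proves Theorem \ref{thm:two}.

To see the idea behind Theorem \ref{thm:many}, take a tree with all degrees at least three and orient its edges away from a vertex $z$. Every vertex emits at least two edges and receives at most one. This would violate the mass transport principle if $z$ could be chosen without reference to a base point. The Liouville property supplies such a choice asymptotically, namely the position of Brownian motion at a large random time.

We carry out this count on the manifold itself, with volume in place of cardinality. The center of each ball that cuts the manifold into three large pieces is joined, in each piece, to the nearest such centers of total volume $K$. It emits at least $2K$ and receives at most $K$ plus an error. The error does not depend on $K$, and is controlled by an \emph{upper} bound on the volume of balls. This is why the injectivity radius plays no role. The drift is then obtained from the ergodic theorem, and the entropy and growth from a Gaussian estimate.

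\begin{remark}
The ideas behind these arguments have a long history. For unimodular random graphs the corresponding theorems are known; see \cite{AL07,AHNR16,AHNR18}. Our proof of Theorem \ref{thm:two} is the cutset argument of Nash-Williams \cite{NW59}. Counting trifurcations goes back to Burton and Keane \cite{BK89}; see \cite{BLPS99} for mass transport versions. In measured equivalence relations and foliations it is classical that the Liouville property implies amenability \cite{CFW81}, and that amenability allows at most two ends \cite{Ada90,Ghy95,Pau99}. What we add is the volume count of Lemma \ref{lem:count} and Proposition \ref{prop:three}, which performs both implications at once and without a graph.
\end{remark}

\subsection{Notations}
Manifolds are complete, connected, without boundary and of a fixed dimension $n\ge2$. Integrals $\dd x$ are taken with respect to volume. The following symbols are used throughout.

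\begin{center}
\begin{tabular}{ll}
\hline
$\Hypers$ & isometry classes of pointed hyperbolic manifolds $(M,p)$\\
$A_M$ & the set $\{x\in M:(M,x)\in A\}$, for $A\subset\Hypers$\\
$B(x,r)$ & closed ball of radius $r$ about $x$\\
$V(r)$ & volume of an $r$-ball in $\HH^n$, so that $\vol\, B(x,r)\le V(r)$\\
\hline
$X_t$, $\PP_x$ & Brownian motion with generator $\Delta$, and its law when $X_0=x$\\
$H_t(x,y)$ & its transition density, which is positive and symmetric\\
\hline
\end{tabular}
\end{center}

\section{Unimodular hyperbolic manifolds}
\label{sec:unimodular}

This section recalls the definitions and proves the two lemmas shared by both theorems.

\subsection{The space of ends}
An end has \emph{infinite volume} if each of its neighborhoods does. A \emph{branch} of a ball $B(x,r)$ is an infinite-volume connected component of $M\setminus B(x,r)$. If $|\EndsInf{M}|\ge k$, then all large balls about a given point have at least $k$ branches. Here is the converse.

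\begin{lemma}
\label{lem:ends}
If $M$ contains $k$ disjoint Borel sets, each with compact boundary and infinite volume, then $|\EndsInf{M}|\ge k$.
\end{lemma}
\begin{proof}
Let $U$ be one of the sets, with $\partial U\subset B(p,r)$. Each component of $M\setminus B(p,r)$ is contained in $U$ or disjoint from it. By compactness only finitely many components meet the sphere of radius $r+1$, and the others lie in $B(p,r+1)$. So $U$ contains a branch of $B(p,r)$. For the same reason this branch contains a branch of $B(p,r+1)$, and so on. We get an infinite-volume end with a neighborhood inside $U$.
\end{proof}

\subsection{Mass transport}
A \emph{unimodular random hyperbolic manifold} is a Borel probability measure $\mu$ on $\Hypers$ satisfying the \emph{mass transport principle}
\begin{equation}
\label{eq:MTP}
\int_\Hypers\int_M F(M,p,x)\,\dd x\,\dd\mu(M,p)=\int_\Hypers\int_M F(M,x,p)\,\dd x\,\dd\mu(M,p)
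\end{equation}
for all non-negative Borel functions $F$ of doubly pointed manifolds\footnote{The functions we use are built from distances, volumes, components of complements of balls and the heat kernel, by integration and countable operations. They are therefore Borel; compare \cite[\S3]{BR17}.}. We say that the first point \emph{sends} mass with density $F$ and the second \emph{receives} it.

The next lemma is a form of the well-known ``no core'' principle; compare \cite{Ghy95,BR17,AB22,Khe23,LS26}.

\begin{lemma}[No core]
\label{lem:no core}
Let $\mu$ be unimodular and $A\subset\Hypers$ be Borel. For $\mu$-almost every $(M,p)\in A$, every Borel set $U\subset M$ with compact boundary and infinite volume satisfies $\vol(A_M\cap U)=\infty$.
\end{lemma}
\begin{proof}
Given $k\in\NN$, let each point $x$ send mass with density one to those $y\in A_M$ for which
$$\vol\big(A_M\cap B(x,d(x,y))\big)\le k.$$
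No point sends more than $k$. By \eqref{eq:MTP}, almost surely the base point receives finite mass for every $k$.

Take such an $(M,p)\in A$, and suppose that $\partial U\subset B(p,D)$ and $\vol(A_M\cap U)<\infty$. Every $x\in U$ satisfies
$$B(x,d(x,p))\subset U\cup B(p,2D).$$
Indeed, if $x'\notin U$ lies in the ball on the left, then a shortest arc from $x$ to $x'$ contains a point $w\in\partial U$, and $d(w,x')\le d(x,p)-d(x,w)\le D$. So every point of $U$ sends mass to $p$ once $k\ge\vol(A_M\cap U)+V(2D)$. Hence $\vol(U)<\infty$.
\end{proof}

\subsection{Brownian motion}
A hyperbolic manifold is either \emph{recurrent}, meaning that Brownian motion almost surely visits every ball at arbitrarily large times, or \emph{transient}, meaning that it almost surely tends to infinity. It is \emph{Liouville} if its bounded harmonic functions are constant. Apart from elliptic regularity and the ergodic theorems of Birkhoff and Kingman, we use three classical facts about an arbitrary hyperbolic manifold $M$. The last two are needed only in \S\ref{sec:drift}.

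\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B:capacity}
\emph{Capacity.} The capacity of a ball is the infimum of $\|\nabla f\|_2^2$ over compactly supported Lipschitz functions $f:M\to[0,1]$ equal to $1$ on the ball. If a ball of positive radius has capacity zero then $M$ is recurrent, and if $M$ is recurrent then it is Liouville \cite[Theorem 5.1]{Gri99}. Brownian motion is recurrent if and only if the geodesic flow is \cite{Sul81}.

\item\label{B:ray}
\emph{Ray approximation.} For Brownian motion in $\HH^n$ there is almost surely a unit speed geodesic ray $\gamma$ from $X_0$ with $d(X_t,\gamma((n-1)t))=o(t)$. By symmetry its direction is uniformly distributed\footnote{Compare \cite{Kai89}. We recall the reason. The radius $\rho_t=d(X_0,X_t)$ solves $\dd\rho=\sqrt2\,\dd W+(n-1)\coth\rho\,\dd t$, so $\rho_t/t\to n-1$. The variables $\max_{k\le t\le k+1}d(X_k,X_t)$ are identically distributed and integrable, hence $o(k)$. By the law of cosines, $X_k$ and $X_{k+1}$ subtend an angle of at most $e^{-(n-1)k+o(k)}$ at $X_0$. So the directions converge at this rate, and the law of cosines gives the claim for the limiting ray.}.

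\item\label{B:Gaffney}
\emph{The Davies--Gaffney inequality} \cite{Dav92}. For Borel sets $E,E'\subset M$ of finite volume and $t>0$,
$$\int_E\PP_x(X_t\in E')\,\dd x\le\sqrt{\vol(E)\,\vol(E')}\;e^{-d(E,E')^2/(4t)}.$$
\end{enumerate}

\section{Recurrence in the two-ended case}
\label{sec:two}

We show that a ball has capacity zero by writing down test functions.

\begin{proof}[Proof of Theorem \ref{thm:two}]
For each $r\in\NN$ apply Lemma \ref{lem:no core} to the set of all $(M,y)$ such that $B(y,r)$ has at least two branches. For $\mu$-almost every $(M,p)$ we obtain a radius $r$ and two branches $U^+,U^-$ of $B(p,r)$, each containing an unbounded set of points $y$ for which $B(y,r)$ has at least two branches. Given $N\in\NN$, choose $N$ such points in $U^+$ and $N$ in $U^-$, so that the $2N$ balls $B(y,r+1)$ are disjoint from each other and from $B(p,r)$.

For a chosen point $y\in U^\pm$, let $W_y$ be a branch of $B(y,r)$ that misses the connected set $B(p,r)$. Since $W_y\cup B(y,r)$ is connected, $W_y\subset U^\pm$. The three sets $U^\mp$, $W_y$ and $U^\pm\setminus W_y$ are disjoint and have compact boundaries. As $|\EndsInf{M}|=2$, the last one has finite volume by Lemma \ref{lem:ends}. Likewise $M\setminus(U^+\cup U^-)$ has finite volume. Put
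$$\varphi_y(x)=\min\{1,d(x,M\setminus W_y)\}\qquad\text{and}\qquad f=1-\frac1N\sum_y\varphi_y,$$
summing over the chosen points. The function $\varphi_y$ is $1$-Lipschitz, vanishes off $W_y$, and equals $1$ on $W_y\setminus B(y,r+1)$. So $f$ takes values in $[0,1]$, equals $1$ on $B(p,r)$, and vanishes off a set of finite volume. The gradients of the $\varphi_y$ are supported in the disjoint balls $B(y,r+1)$, whence
$$\|\nabla f\|_2^2\le\frac{2V(r+1)}{N}.$$

To obtain compact support, take a $\frac1R$-Lipschitz function $\chi_R:M\to[0,1]$ equal to $1$ on $B(p,R)$ and to $0$ off $B(p,2R)$. Then
$$\|\nabla(\chi_Rf)\|_2\le\|\nabla f\|_2+\frac1R\sqrt{\vol\{f>0\}}.$$
Letting $R\to\infty$ and then $N\to\infty$ shows that $B(p,r)$ has capacity zero. So $M$ is recurrent by \ref{B:capacity}.
\end{proof}

\section{Harmonic functions in the infinitely-ended case}
\label{sec:harmonic}

In this section we find a non-constant bounded harmonic function. Two deterministic lemmas prepare the mass transport. The first will bound the mass sent and the second the mass received.

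\subsection{Escape probabilities}
Let $U$ be a branch of a ball in $M$. By the Markov property,
$$h_U(x)=\PP_x(X_t\in U\text{ for all sufficiently large }t)$$
is a bounded harmonic function. For $T>0$ and $x\in M$ define a probability measure on $M$ by
$$\nu_x^T(E)=\frac1T\int_0^T\PP_x(X_t\in E)\,\dd t.$$

\begin{lemma}
\label{lem:forget}
If $h_U$ is constant then $\nu^T_x(U)-\nu^T_y(U)\to0$ as $T\to\infty$, for all $x,y\in M$.
\end{lemma}
\begin{proof}
If $M$ is transient, then the path eventually stays in one component of the complement of the ball, so $\nu_x^T(U)\to h_U(x)$ for all $x$.

If $M$ is recurrent, then it is Liouville. The continuous function $u_T(x)=\nu_x^T(U)$ takes values in $[0,1]$. The heat equation gives, in the weak sense,
$$\Delta u_T(x)=\tfrac1T\big(\PP_x(X_T\in U)-1_U(x)\big),$$
so $|\Delta u_T|\le1/T$. By interior elliptic estimates the family $(u_T)_{T\ge1}$ is precompact for locally uniform convergence. Each of its limits as $T\to\infty$ is bounded and harmonic, hence constant.
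\end{proof}

\subsection{A geometric lemma}
Fix $r,K>0$ and a Borel set $A\subset\Hypers$. For $x\notin B(y,r)$ let $C_y(x)$ denote the component of $M\setminus B(y,r)$ containing $x$.

\begin{definition}
\label{def:arrow}
Write $y\to x$ if $x,y\in A_M$, $d(x,y)>r$ and
$$\vol\big(A_M\cap C_y(x)\cap B(y,d(y,x))\big)\le K.$$
\end{definition}

Thus $y$ is joined, in each component, to the nearest points of $A_M$ up to total volume $K$. The next lemma replaces the fact that a vertex $x$ of a tree has only one neighbor in the direction of $z$.

\begin{lemma}
\label{lem:count}
For all $x,z\in M$, the set $Y=\{y: y\to x\text{ and }z\notin C_y(x)\}$ has volume at most $K+2V(4r)$.
\end{lemma}
\begin{proof}
Assume that $Y\neq\emptyset$, and let $\sigma$ be a shortest unit speed arc from $x=\sigma(0)$ to $z$. For each $y\in Y$ this arc meets $B(y,r)$. Let $t(y)$ be the first time it does so. Choose $y_0\in Y$ such that $t_0=t(y_0)>\sup_Yt-r$. For $y\in Y$ and $t=t(y)$ there are three cases.
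\begin{itemize}[leftmargin=*]
\item If $t\le3r$ then $y\in B(x,4r)$.
\item If $t\ge t_0-3r$ then $|t-t_0|\le 3r$, and so $y\in B(\sigma(t_0),4r)$.
\item If $3r<t<t_0-3r$ then $d(\sigma(t),y_0)\ge t_0-t-r>2r$. So the connected set $\sigma([0,t])\cup B(\sigma(t),r)$, which contains $x$ and $y$, misses $B(y_0,r)$. Moreover
$$d(y_0,y)\le t_0-t+2r<t_0-r\le d(y_0,x).$$
Hence $y\in A_M\cap C_{y_0}(x)\cap B(y_0,d(y_0,x))$. This set has volume at most $K$, because $y_0\to x$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Liouville property}
We come to the main step.

\begin{prop}
\label{prop:three}
Let $\mu$ be a unimodular random hyperbolic manifold and $r>0$. For $\mu$-almost every $(M,p)$, the function $h_U$ is constant for at most two branches $U$ of $B(p,r)$.
\end{prop}
\begin{proof}
Let $A$ be the set of all $(M,y)$ such that $B(y,r)$ has at least three branches $U$ with $h_U$ constant. Use Definition \ref{def:arrow} with this set and with any $K>2V(4r)$. For $T\in\NN$ consider the transport
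$$F_T(M,y,x)=\begin{cases}1-\nu_x^T(C_y(x))&\text{if }y\to x,\\0&\text{otherwise.}\end{cases}$$

\emph{Mass received.} Points outside $A_M$ receive nothing. By Fubini's theorem and Lemma \ref{lem:count}, a point $x\in A_M$ receives
$$\int_MF_T(M,y,x)\,\dd y=\int_M\vol\{y:y\to x,\ z\notin C_y(x)\}\,\dd\nu_x^T(z)\le K+2V(4r).$$

\emph{Mass sent.} Let $(M,p)\in A$ satisfy the conclusion of Lemma \ref{lem:no core}, and let $U_1,U_2,U_3$ be distinct branches of $B(p,r)$ with $h_{U_i}$ constant. Each $A_M\cap U_i$ has infinite volume, and metric spheres have volume zero. So there are radii $s_i$ such that
$$S_i=A_M\cap U_i\cap B(p,s_i)$$
has volume exactly $K$. Every $x\in S_i$ satisfies $p\to x$ and $C_p(x)=U_i$. By Lemma \ref{lem:forget} and bounded convergence, as $T\to\infty$ the point $p$ sends at least
$$\sum_{i=1}^3\int_{S_i}\big(1-\nu_x^T(U_i)\big)\,\dd x=K\sum_{i=1}^3\big(1-\nu_p^T(U_i)\big)+o(1)\ge2K+o(1).$$
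The inequality holds because the $U_i$ are disjoint.

Fatou's lemma and \eqref{eq:MTP} now give
$$2K\,\mu(A)\le\big(K+2V(4r)\big)\,\mu(A).$$
Since $K>2V(4r)$, we conclude that $\mu(A)=0$.
\end{proof}

\section{Drift, entropy and volume growth}
\label{sec:drift}

It remains to turn a non-constant escape probability into linear drift, and linear drift into exponential growth.

\subsection{Cut times}
Given a $\mu$-random $(M,p)$, run two independent Brownian motions $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ from $p$. We record the sequence $(M,(X_k)_{k\in\ZZ})$ up to isometry.

\begin{lemma}
\label{lem:stationary}
If $\mu$ is unimodular then the law of $(M,(X_k)_{k\in\ZZ})$ is invariant under the shift of indices.
\end{lemma}
\begin{proof}
Let $m\ge1$ and let $g(M,x_{-m},\dots,x_m)\ge0$ be Borel. Define $F(M,x_0,x_1)$ by integrating $g\cdot\prod_{k=-m}^{m-1}H_1(x_k,x_{k+1})$ over all the $x_k$ other than $x_0$ and $x_1$. As $H_1$ is symmetric, \eqref{eq:MTP} reads
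$$\EE\, g(M,X_{-m},\dots,X_m)=\EE\, g(M,X_{-m-1},\dots,X_{m-1}).\qedhere$$
\end{proof}

We bound distances from below by counting cut times of this stationary path. This is a standard device for random walks; see e.g.\ \cite{Cro09}.

\begin{prop}
\label{prop:drift}
Let $\mu$ be unimodular. Suppose that for $\mu$-almost every $(M,p)$, some ball $B(p,r)$ with $r\in\NN$ has a branch $U$ with $h_U$ non-constant. Then $\mu$-almost every $M$ has \emph{positive drift}: there is a number $\ell>0$ such that for every $x\in M$,
\begin{equation}
\label{eq:drift}
\lim_{t\to\infty}\frac{d(x,X_t)}t=\ell\qquad\text{and}\qquad\lim_{t\to\infty}\frac{d(x,\exp_x(tv))}t=\frac{\ell}{n-1}
\end{equation}
for $\PP_x$-almost every path and almost every unit vector $v\in T^1_xM$.
\end{prop}
\begin{proof}
The mean of $d(X_0,X_1)$ is at most its value in $\HH^n$, which is finite. By Kingman's theorem $d(X_0,X_k)/k$ converges almost surely and in $L^1$ to a shift-invariant limit $\ell$. Shifting by $-k$ shows that $d(X_{-k},X_0)/k\to\ell$ in $L^1$ as well. So $\ell$ is both a function of the future and a function of the past. These are independent given $(M,p)$, and therefore $\ell$ almost surely depends only on $(M,p)$.

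For $r,L\in\NN$, call $j\in\ZZ$ an \emph{$(r,L)$-cut time} if
\begin{enumerate}[label=(\roman*)]
\item $d(X_j,X_k)>3r$ for all integers $k$ with $|k-j|\ge L$, and
\item $X_i$ and $X_k$ lie in different components of $M\setminus B(X_j,r)$ for all integers $i\le j-L$ and $k\ge j+L$.
\end{enumerate}
Suppose that $m$ of the times $L,2L,\dots,(N-1)L$ are $(r,L)$-cut times. By (ii), a shortest arc from $X_0$ to $X_{NL}$ meets each of the $m$ corresponding balls. By (i), these balls are more than $r$ apart. Hence
$$d(X_0,X_{NL})\ge r(m-1).$$
On the event that $0$ is an $(r,L)$-cut time, $m/N$ almost surely has a positive limit, by Birkhoff's theorem for the shift by $L$. So $\ell>0$ almost surely on the event $G$ that $0$ is an $(r,L)$-cut time for some $r$ and $L$.

Now fix a typical $(M,p)$, with $r$ and $U$ as in the hypothesis. Since $h_U$ is not constant, $M$ is transient, and $0<h_U(p)<1$ by the maximum principle. With probability $h_U(p)(1-h_U(p))>0$, the future eventually stays in $U$ and the past eventually stays outside $U$. As both tend to infinity, $0$ is then an $(r,L)$-cut time for large $L$. So $G$ has positive probability given $(M,p)$. As $\ell$ depends only on $(M,p)$, it is positive.

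We have proved the first limit in \eqref{eq:drift} for $x=p$ along integer times. Projecting \ref{B:ray} to $M$ gives the second limit for $x=p$, first along multiples of $n-1$ and then along all times, since geodesics have unit speed. The second limit does not depend on $x$, because rays in $\HH^n$ with a common endpoint stay a bounded distance apart and all visual measures on $\partial\HH^n$ are equivalent. Applying \ref{B:ray} again gives the first limit in general.
\end{proof}

\subsection{From drift to entropy and growth}
The last step is deterministic. It is the classical use of Gaussian bounds from \cite{Var85,Kai86}, in an integrated form that requires no bound on the injectivity radius.

\begin{prop}
\label{prop:growth}
A hyperbolic manifold satisfying \eqref{eq:drift} with $\ell>0$ has \emph{positive entropy} and \emph{positive volume growth}. Namely, for every $p\in M$, with $k$ running over $\NN$,
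$$\liminf_{k\to\infty}\frac{-\log H_k(p,X_k)}{k}\ge\frac{\ell^2}{16}\quad\PP_p\text{-a.s.},\qquad
\liminf_{R\to\infty}\frac{\log\vol\,B(p,R)}R\ge\frac\ell{32}.$$
\end{prop}
\begin{proof}
Put $c=\ell^2/16$ and
$$E_k=\{y\in M: d(p,y)\ge1+\ell k/2\ \text{ and }\ H_k(p,y)\ge e^{-ck}\}.$$
Then $\vol(E_k)\le e^{ck}$, so \ref{B:Gaffney} gives
$$\int_{B(p,1)}\PP_x(X_k\in E_k)\,\dd x\le\sqrt{V(1)}\;e^{-ck/2}.$$
By the Borel--Cantelli lemma there is a point $x$ such that $\PP_x$-almost surely $X_k\notin E_k$ for all large $k$. The same holds under $\PP_p$, since $H_1>0$ makes the laws of $(X_k)_{k\ge1}$ under $\PP_x$ and $\PP_p$ equivalent. In view of \eqref{eq:drift}, $\PP_p$-almost surely
$$H_k(p,X_k)<e^{-ck}\qquad\text{and}\qquad X_k\in B(p,2\ell k)$$
for all large $k$. This proves the first claim. For a given $k$, the probability that both displayed conditions hold is at most $e^{-ck}\,\vol\,B(p,2\ell k)$. This probability tends to $1$, which proves the second claim.
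\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
For $\mu$-almost every $(M,p)$ there is some $r\in\NN$ such that $B(p,r)$ has at least three branches. By Proposition \ref{prop:three}, applied to all integer radii, the bounded harmonic function $h_U$ is non-constant for one of these branches $U$. So $M$ is non-Liouville. It has positive drift by Proposition \ref{prop:drift}, and positive entropy and volume growth by Proposition \ref{prop:growth}.
\end{proof}

\end{document}
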